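\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{scheme}{Scheme}

\newcommand{\ave}{\mathcal{E}}
\newcommand{\etab}{\bar{\eta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\rcoh}{r_{\textnormal{coh}}}
\newcommand{\Rcoh}{R_{\textnormal{coh}}}
\newcommand{\rdd}{r_{\textnormal{DD}}}
\newcommand{\Rdd}{R_{\textnormal{DD}}}

\title{The Photon Efficiency of Coherent-State Key Distribution\\ over Optical Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study secret-key generation over the pure-loss optical channel when the transmitter sends only coherent states, while the receiver's quantum operations and the two-way public discussion are unrestricted. For every transmissivity $\eta\in(0,1)$ we show that, as the mean photon number $\ave$ tends to zero, the optimal number of key nats per received photon is $\log\frac1\ave-\log\log\frac1\ave+\log\frac1{1-\eta}+o(1)$. Thus no receiver avoids the double-logarithmic loss previously known for direct detection. A heralded filter followed by one-way coding attains the limit. We also find the exact constant for direct detection, which is smaller by more than one nat. In the other limit, where $\eta$ tends to zero and $\ave$ is fixed, we show that coherent states attain the photon efficiency of an unrestricted transmitter. In particular they asymptotically reach the repeaterless bound, of which the standard coherent-state protocols reach one half.
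\end{abstract}

\begin{IEEEkeywords}
Coherent states, information-theoretic security, key distribution, optical communication, photon efficiency.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{T}{wo} terminals that are connected by a noisy channel, and that can also talk in public, can often agree on a key about which an eavesdropper knows almost nothing \cite{AC93,Maurer93}. When the channel is optical, a natural figure of merit is the \emph{photon efficiency}, the length of the key per received photon. It depends on the transmissivity $\eta$ of the channel and on the mean number $\ave$ of photons sent per channel use, and it grows without bound as $\ave$ decreases.

Kochman, Wang, and Wornell \cite{KWW14} studied this growth for an eavesdropper who collects all the lost light. They showed that the best photon efficiency is $\log\frac1\ave+O(1)$. If the transmitter uses coherent states \emph{and} the receiver uses direct detection, it drops to $\log\frac1\ave-\log\log\frac1\ave+O(1)$. The first result has since been made exact: Pirandola \cite{Pir26} and Falco \emph{et al.} \cite{FMLG26} determined the secret-key capacity for all $\eta$ and $\ave$, which is achieved with entangled light.

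These works do not say what can be done with coherent states, i.e., with laser light, when the receiver is arbitrary. Experience from communication suggests that nothing should be lost. There, too, direct detection costs a $\log\log\frac1\ave$ term \cite{WW14}, but a joint measurement recovers it, because coherent states achieve the classical capacity \cite{GGL04}.

We show that key distribution behaves differently. Let $\rcoh$ be the best photon efficiency of coherent states, allowing any quantum receiver, any interactive public discussion, and inputs that adapt to this discussion. Our main result is that, for every $\eta\in(0,1)$,
\begin{equation}\label{eq:main}
 \rcoh(\eta,\ave)=\log\frac1\ave-\log\log\frac1\ave+\log\frac1{1-\eta}+o(1),\qquad \ave\downarrow0 .
\end{equation}
The double-logarithmic loss is therefore caused by the transmitter alone. The receiver affects the constant: the best efficiency with direct detection is
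\begin{equation}\label{eq:mainDD}
 \rdd(\eta,\ave)=\log\frac1\ave-\log\log\frac1\ave+\log\frac2{2-\eta}-1+o(1),\qquad \ave\downarrow0 .
\end{equation}
One may ask whether \eqref{eq:main} holds uniformly as $\eta$ becomes small. It does not. For every $\ave>0$ we prove that
\begin{equation}\label{eq:mainloss}
 \lim_{\eta\downarrow0}\rcoh(\eta,\ave)=\log\Bigl(1+\frac1\ave\Bigr),
\end{equation}
which is also the limit for an unrestricted transmitter.

Sections~\ref{sec:notation} and~\ref{sec:setting} fix the notation and the class of protocols, and Section~\ref{sec:background} collects the earlier results that we use or compare with. Sections~\ref{sec:general}, \ref{sec:DD}, and~\ref{sec:loss} establish \eqref{eq:main}, \eqref{eq:mainDD}, and \eqref{eq:mainloss}, each by an upper bound and a matching scheme. Section~\ref{sec:discussion} describes what remains open. The longer proofs are in the appendix.

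\section{Notation}\label{sec:notation}

Logarithms are natural. We put $\etab\triangleq1-\eta$ and $L\triangleq\log\frac1\ave$. Hilbert spaces are written $\mathbb B,\mathbb E$, and expectation is written $\Ex$. The symbols $H$, $I$, and $D(\cdot\|\cdot)$ stand for entropy, mutual information, and relative entropy, classical or quantum, and $H_2$ is the binary entropy function. The largest entropy of a mode with mean photon number $x$ is
\[
 g(x)\triangleq(1+x)\log(1+x)-x\log x=x\log\frac1x+x+O(x^2).
\]
Unless we say otherwise, $O(\cdot)$ and $o(\cdot)$ refer to $\ave\downarrow0$ with $\eta$ fixed.

For $z,w\in\mathbb C^n$ let $z\cdot w=\sum_iz_iw_i$, and let $\|z\|$ be the Euclidean norm. On $n$ modes, $\hat a=(\hat a_1,\dots,\hat a_n)$ are the annihilation operators, $\hat N$ is the total photon number, and $P_k$ is the projector onto $\hat N=k$. We write $|e_z\ket=e^{z\cdot\hat a^\dag}|0\ket$, so that the coherent state of amplitude $z$ is $|z\ket=e^{-\|z\|^2/2}|e_z\ket$. For a bounded operator $T\ge0$, the quantity $\bra z|\log T|z\ket\in[-\infty,\infty)$ is defined by the spectral theorem. It is monotone in $T$.

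We use multi-indices $\gamma$ in the usual way. The Fock norm \cite{Bargmann61} of an entire function $h(z)=\sum_\gamma h_\gamma z^\gamma$ is given by $\|h\|_F^2=\sum_\gamma\gamma!\,|h_\gamma|^2$. It is invariant under unitary changes of variables, and the function $\bra0|e^{z\cdot\hat a}|v\ket$ has the same norm as the vector $|v\ket$. For a polynomial $f$, we write $h(\partial)f=\sum_\gamma h_\gamma\partial^\gamma f$.

\section{Problem Setting}\label{sec:setting}

Our channel is that of Model~C in \cite{KWW14}. When Alice sends the coherent state $|\alpha\ket$, $\alpha\in\mathbb C^n$, over $n$ channel uses, Bob and Eve receive the product state $|\beta\ket^{\mathbb B^n}\otimes|\eps\ket^{\mathbb E^n}$, where
\begin{equation}\label{eq:amplitudes}
 \beta=\sqrt\eta\,\alpha,\qquad \eps=\sqrt{\etab}\,\alpha .
\end{equation}
Eve is passive. She keeps her modes and hears everything that is said over an authenticated public channel.

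Let $X$ be all of Alice's private randomness. A \emph{coherent-state protocol} has a finite number $J$ of rounds and a schedule $0=n_0\le n_1\le\dots\le n_J=n$. Round $j$ has two steps.

\textbf{Step 1:} Alice sends a public message, and sends coherent states in channel uses $n_{j-1}+1,\dots,n_j$. The message and the amplitudes are functions of $X$ and of Bob's earlier messages $Y^{j-1}$.

\textbf{Step 2:} Bob applies a quantum instrument, chosen according to the public messages so far, to the new modes and his quantum memory. He obtains an outcome $Y_j$, which he announces if $j<J$.

Messages and outcomes take values in finite sets. Neither the sizes of these sets nor $J$ is restricted as $n$ grows. Bob's key is $S_B=Y_J$, and Alice's key $S_A$ is a function of $(X,Y^{J-1})$. Both lie in a set $\mathcal S$. We denote by $F_j$ all public messages that precede $Y_j$. The energy constraint is
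\begin{equation}\label{eq:energy}
 \Ex\|\alpha\|^2\le n\ave .
\end{equation}
As in \cite{KWW14}, a rate $R$ is achievable if there are protocols for which, as $n\to\infty$,
\begin{equation}\label{eq:secure}
 \frac{\log|\mathcal S|}n\to R,\qquad \Pr[S_A\ne S_B]\to0,\qquad \frac{H(S_A|\mathbb E^n,F_J)}{\log|\mathcal S|}\to1 .
\end{equation}
Our upper bounds use only this weak form of secrecy. Our schemes are also secret in the stronger trace-distance sense.

Let $\Rcoh(\eta,\ave)$ be the supremum of the achievable rates. Let $\Rdd(\eta,\ave)$ be the supremum when Bob must count the photons in each mode on arrival and proceed classically. The photon efficiencies are
\[
 \rcoh\triangleq\frac{\Rcoh}{\eta\ave},\qquad \rdd\triangleq\frac{\Rdd}{\eta\ave}.
\]

\section{Background: Unrestricted Transmitters and One-Way Distillation}\label{sec:background}

If Alice may send any state, then the secret-key capacity, with secrecy measured in trace distance, is $g(\ave)-g(\etab\ave)$. This rate was achieved in \cite{PGBL09} and proved optimal in \cite{Pir26,FMLG26}. The corresponding efficiency $r_{\max}$ satisfies
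\begin{equation}\label{eq:rmax}
 r_{\max}(\eta,\ave)=L+1+\frac{\etab}{\eta}\log\etab+o(1),\qquad\quad \lim_{\eta\downarrow0}r_{\max}(\eta,\ave)=\log\Bigl(1+\frac1\ave\Bigr).
\end{equation}
Without an energy constraint the capacity is the repeaterless bound $-\log\etab$ \cite{PLOB17}, which is about $\eta$ at high loss. The standard coherent-state protocols, with Gaussian modulation and homodyne or heterodyne detection, give about $\eta/2$ \cite{PLOB17,Usenko25}.

To our knowledge, the best earlier bounds on $\rcoh$ for small $\ave$ and fixed $\eta<1$ are $r_{\max}$ from above and the efficiency $L-\log L+O(1)$ of \cite{KWW14} from below. Their difference is unbounded. The usual converse by conditional mutual information \cite{AC93,Maurer93} cannot reduce it, because Gaussian amplitudes already give $I(X;\mathbb B|\mathbb E)=g(\ave)-g(\etab\ave)$. Note also that $\rcoh(1,\ave)=g(\ave)/\ave=L+1+o(1)$ by \cite{GGL04}, so the case $\eta=1$ has to be excluded from \eqref{eq:main}.

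Each of our schemes ends with \emph{one-way distillation}, by which we mean the following theorem of Devetak and Winter \cite{DW05}. Suppose the terminals share independent copies of a state in which Alice's part $V$ is classical with finitely many values and Bob's part is finite-dimensional. Then every rate below
\begin{equation}\label{eq:DW}
 I(V;\mathbb B)-I(V;\mathbb E)
\end{equation}
nats per copy is achievable. Eve's dimension enters only in privacy amplification, which remains valid when it is infinite \cite{FAR11,BFS16}.

\section{Key Distribution with an Arbitrary Receiver}\label{sec:general}

\subsection{Upper Bound}

\begin{proposition}\label{prp:upper}
For every $\eta\in(0,1)$,
\[
 \rcoh(\eta,\ave)\le L-\log L+\log\frac1{1-\eta}+O\bigl(L^{-1/5}\bigr).
\]
\end{proposition}

The idea is to let Eve predict Bob's outcomes. She passes her modes through a channel $\Lambda$ and treats the result as if it were Bob's light. This is a form of the auxiliary-distribution method for bounding capacities \cite{LM03,WW14}.

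Let $T=(F_J,Y_J)$. For each value $t$ of $T$, Bob's instruments compose to an operator $0\le M_t\le\mathbf 1$ on $\mathbb B^n$ such that
\begin{equation}\label{eq:born}
 \Pr[Y^J=y\,|\,X=x]=\bra\beta|M_t|\beta\ket ,
\end{equation}
where $\beta$ and $t$ are the values determined by $(x,y)$. Let $\Lambda$ be a single-mode channel that commutes with phase rotations, and let $\Lambda^*$ be the adjoint of $\Lambda^{\otimes n}$. Put $\mathcal N(M)\triangleq\Lambda^*\bigl(\sum_kP_kMP_k\bigr)$.

\begin{lemma}\label{lem:predict}
Every coherent-state protocol satisfies
\begin{equation}\label{eq:predict}
 I(S_A;S_B|\mathbb E^n,F_J)\le\log2+\Ex\Bigl[\log\bra\beta|M_T|\beta\ket-\bra\eps|\log\mathcal N(M_T)|\eps\ket\Bigr].
\end{equation}
\end{lemma}

By Fano's inequality and \eqref{eq:secure}, the left-hand side of \eqref{eq:predict} is at least $nR-o(n)$ as $n\to\infty$. The next lemma reduces the right-hand side to an inequality for one operator with a fixed photon number.

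\begin{lemma}\label{lem:sector}
Let $A_0,A,B,C$ be constants with $B\ge0$ and $B+C\ge0$. Suppose that for all $n$, $k$, $\alpha\in\mathbb C^n$, and $0\le M\le P_k$,
\begin{equation}\label{eq:sector}
 \log\bra\beta|M|\beta\ket\le\bra\eps|\log\Lambda^*(M)|\eps\ket+A_0+An+Bk+C\|\beta\|^2 ,
\end{equation}
with $\beta,\eps$ as in \eqref{eq:amplitudes}. Then $\Rcoh\le A+(B+C)\eta\ave$.
\end{lemma}

Such an $M$ is a finite sum $\sum_i|b_i\ket\bra b_i|$ of $k$-photon terms. The functions $f_i(z)=\bra b_i|e_z\ket$ are homogeneous polynomials of degree $k$, so
\begin{equation}\label{eq:polys}
 \bra z|M|z\ket=e^{-\|z\|^2}\sum_i|f_i(z)|^2,\qquad
 \sum_i|f_i(\eps)|^2=\Bigl(\frac{\etab}{\eta}\Bigr)^ke^{\|\beta\|^2}\bra\beta|M|\beta\ket .
\end{equation}
The main step is the following inequality for polynomials. Its factor $\ell^k$ is the source of the $\log L$ term.

\begin{lemma}\label{lem:poly}
There is an absolute constant $\ell_0$ with the following property. Let $\ell\ge\ell_0$, $\lambda=e^\ell$, and $\delta=\ell^{-1/5}$. Let $f$ be a homogeneous polynomial of degree $k$ on $\mathbb C^n$, let $\eps\in\mathbb C^n$, and let $\Psi(z)=e^{\eps\cdot z}h(z)$ with $\|h\|_F\le1$. Then
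\begin{equation}\label{eq:poly}
 \bigl\|\Psi(\sqrt\lambda\,\partial)f\bigr\|_F^2\ \ge\ |h(0)|^{2\ell^2}\,e^{-4\delta\|\eps\|^2}\,\bigl((1-6\delta)\ell\bigr)^k\,|f(\eps)|^2 .
\end{equation}
\end{lemma}

The three lemmas are proved in Appendices~\ref{app:predict}--\ref{app:poly}.

\begin{proof}[Proof of Proposition~\ref{prp:upper}]
Put $\kappa=1/L$, $\nu=\eta\ave$, and $\lambda=\kappa(1-\nu)/\nu$. Then $\ell=\log\lambda=L-O(\log L)$. We take $\ave$ so small that $\ell\ge\ell_0$ and $\kappa\le\frac12$. Let $\Lambda$ be a beamsplitter of transmissivity $\kappa$ followed by a quantum-limited amplifier of gain $1/(1-\nu)$. On $n$ modes the amplifier has the Kraus operators
\[
 \hat A_\gamma=(1-\nu)^{n/2}\,\frac{\nu^{|\gamma|/2}}{\sqrt{\gamma!}}\,(\hat a^\dag)^\gamma(1-\nu)^{\hat N/2}.
\]
The beamsplitter maps $|e_z\ket$ to $|e_{\sqrt\kappa z}\ket\otimes|e_{\sqrt{1-\kappa}z}\ket$ and discards the second factor. Its output on a state $\rho$ dominates $\hat C\rho\,\hat C^\dag$, where $\hat C$ is obtained by projecting that factor onto the coherent state $|\eps/\sqrt{1-\kappa}\ket$:
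\[
 \hat C|e_z\ket=c\,\bra\eps|e_z\ket\,|e_{\sqrt\kappa z}\ket,\qquad c^2=e^{-\kappa\|\eps\|^2/(1-\kappa)}\ge e^{-2\kappa\|\eps\|^2}.
\]
Since $\partial^\gamma f_i$ is homogeneous of degree $k-|\gamma|$ and $\kappa(1-\nu)=\lambda\nu$, we have
\begin{equation}\label{eq:kraus}
 \bra b_i|\hat A_\gamma\hat C|v\ket=c\,(1-\nu)^{n/2}\,\frac{\nu^{k/2}}{\sqrt{\gamma!}}\,\bra\eps|(\partial^\gamma f_i)(\sqrt\lambda\,\hat a)|v\ket
\end{equation}
for $|v\ket=|e_z\ket$. Both sides are bounded linear functionals of $|v\ket$, so \eqref{eq:kraus} holds for all $|v\ket$.

Let $|v\ket$ be a unit vector and put $\Psi(z)=\bra\eps|e^{z\cdot\hat a}|v\ket$. With $\hat D$ the displacement operator, $\Psi(z)=e^{\eps\cdot z}h(z)$, where $h(z)=\bra0|e^{z\cdot\hat a}\hat D(-\eps)|v\ket$. Thus $\|h\|_F=1$ and $h(0)=\bra\eps|v\ket$. The matrix element on the right of \eqref{eq:kraus} is the $\gamma$th derivative at the origin of $\Psi(\sqrt\lambda\,\partial)f_i$. Sum the squared moduli of \eqref{eq:kraus} over $\gamma$ and $i$, and apply Lemma~\ref{lem:poly} and \eqref{eq:polys}. This gives
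\begin{equation}\label{eq:allv}
 \bra v|\Lambda^*(M)|v\ket\ \ge\ c^2(1-\nu)^n\nu^k\sum_i\bigl\|\Psi(\sqrt\lambda\,\partial)f_i\bigr\|_F^2\ \ge\ \Theta\,|\bra\eps|v\ket|^{2\ell^2},
\end{equation}
where
\[
 \Theta\triangleq(1-\nu)^n\bigl((1-6\delta)\,\ell\,\etab\ave\bigr)^k\,e^{\|\beta\|^2-(4\delta+2\kappa)\|\eps\|^2}\,\bra\beta|M|\beta\ket .
\]

We may assume $\Theta>0$, since otherwise \eqref{eq:sector} is trivial. Let $Z$ be the result of measuring the observable $\Lambda^*(M)$ on $|\eps\ket$. Take for $|v\ket$ the normalized projection of $|\eps\ket$ onto the spectral subspace $\{\Lambda^*(M)\le x\}$, if this projection is nonzero. Then \eqref{eq:allv} gives $x\ge\Theta\Pr[Z\le x]^{\ell^2}$. Hence $\Pr[\log(\Theta/Z)\ge u]\le e^{-u/\ell^2}$ for all $u\ge0$, and
\[
 \bra\eps|\log\Lambda^*(M)|\eps\ket=\Ex\log Z\ge\log\Theta-\ell^2 .
\]
This is \eqref{eq:sector} with
\[
 A_0=\ell^2,\quad A=-\log(1-\eta\ave),\quad B=\log\frac1{(1-6\delta)\,\ell\,\etab\ave},\quad C=-1+(4\delta+2\kappa)\frac{\etab}{\eta}.
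\]
For small $\ave$ we have $B\ge1$, so Lemma~\ref{lem:sector} applies. It yields $\rcoh\le B+O(\delta)$, which is the claim.
\end{proof}

\subsection{A Heralded Filter}

The matching scheme lets Bob discard most of the empty modes without learning where his photons are. This raises his photon number per retained mode and leaves Eve's unchanged. The filter is the ideal form of the ``quantum scissors'' amplifier \cite{PPB98,RL09}, which has been proposed for extending the range of key distribution over noisy channels \cite{Blandino12,Ghalaii19}.

\begin{scheme}\label{sch:filter}
Let $p=\eta/(\etab L)$, and let $\ave$ be so small that $p\le1$.
\begin{enumerate}
\item In each channel use Alice sends $|V\sqrt\ave\ket$, where the signs $V\in\{\pm1\}$ are independent and uniform.
\item To each mode Bob applies a two-outcome instrument whose ``keep'' outcome has the Kraus operator $\sqrt p\,|0\ket\bra0|+|1\ket\bra1|$ in the number basis. He announces which modes are kept.
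\item Alice and Bob apply one-way distillation to the kept modes.
\end{enumerate}
\end{scheme}

\begin{proposition}\label{prp:filter}
For every $\eta\in(0,1)$, Scheme~\ref{sch:filter} achieves the photon efficiency
\[
 L-\log L+\log\frac1{1-\eta}-O\bigl(L^{-1}\bigr).
\]
\end{proposition}

\begin{proof}
A mode is kept with probability $e^{-\eta\ave}(p+\eta\ave)$, whatever its sign. Given the announcements, the kept modes are thus independent and have uniform signs. In each of them Bob's state is proportional to $\sqrt p\,|0\ket+V\sqrt{\eta\ave}\,|1\ket$, and Eve's is $|V\sqrt{\etab\ave}\ket$. So $I(V;\mathbb B)=H_2\bigl(\eta\ave/(p+\eta\ave)\bigr)$ and $I(V;\mathbb E)\le g(\etab\ave)$. By \eqref{eq:DW} and the law of large numbers, the rate is at least
\[
 e^{-\eta\ave}\Bigl\{p\,g\Bigl(\frac{\eta\ave}p\Bigr)-(p+\eta\ave)\,g(\etab\ave)\Bigr\}
 =\eta\ave\Bigl\{\log\frac p{\eta\ave}+1-\frac{p\etab L}{\eta}+O(L^{-1})\Bigr\}.
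\]
It remains to substitute the value of $p$.
\end{proof}

Propositions~\ref{prp:upper} and~\ref{prp:filter} together prove \eqref{eq:main}.

\section{Key Distribution with Direct Detection}\label{sec:DD}

We next determine the constant that is left unspecified in \cite[Prop.~3]{KWW14}.

\begin{proposition}\label{prp:DDupper}
For every $\eta\in(0,1]$,
\begin{equation}\label{eq:DDupper}
 \rdd(\eta,\ave)\le L-\log L+\log\frac2{2-\eta}-1+o(1).
\end{equation}
\end{proposition}

The proof, in Appendix~\ref{app:DD}, applies Lemma~\ref{lem:predict} to an eavesdropper who counts photons. The bound is attained by the pulse-position scheme of \cite[Sec.~V-B]{KWW14} once its frame length is changed.

\begin{scheme}\label{sch:PPM}
Let $a=1-\eta/2$ and $b=\lceil1/(a\ave L)\rceil$.
\begin{enumerate}
\item In each frame of $b$ channel uses, Alice sends $|\sqrt{b\ave}\ket$ in a uniformly chosen position $V$, and vacuum elsewhere.
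\item Bob announces the frames in which he detects light. In these frames he knows $V$.
\item Alice and Bob apply one-way distillation to these frames.
\end{enumerate}
\end{scheme}

\begin{proposition}\label{prp:PPM}
Scheme~\ref{sch:PPM} achieves the right-hand side of \eqref{eq:DDupper}.
\end{proposition}

\begin{proof}
A frame is selected with probability $1-e^{-\eta b\ave}$, independently of $V$. Eve's information about $V$ is at most $b\,g(\etab\ave)=\etab/a+o(1)$. The efficiency is therefore at least
\[
 \frac{1-e^{-\eta b\ave}}{\eta b\ave}\Bigl(\log b-\frac{\etab}a+o(1)\Bigr)=\log b-\frac\eta{2a}-\frac{\etab}a+o(1)=\log b-1+o(1).\qedhere
\]
\end{proof}

This proves \eqref{eq:mainDD}. In the limit, the best receiver gains $1+\log\frac{2-\eta}{2-2\eta}$ nats per photon over direct detection.

\emph{Note:} Proposition~4 of \cite{KWW14}, in the version cited, states that the constant $-(1-\eta)$ is achievable with $b=\lceil1/(\ave L)\rceil$. This would exceed \eqref{eq:DDupper}. The last step of the proof there omits the product of $\eta b\ave/2$ and $L$, which tends to $\eta/2$. With this term restored the constant is $-1+\eta/2$, in agreement with \eqref{eq:DDupper}. The first two terms of that result are unaffected.

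\section{Key Distribution at High Loss}\label{sec:loss}

We now fix $\ave$ and let $\eta$ tend to zero.

\subsection{Upper Bound}

For trace-distance secrecy the following bound is a consequence of \cite{Pir26,FMLG26}. We include a short proof under the weaker requirement \eqref{eq:secure}.

\begin{proposition}\label{prp:het}
For all $\eta\in(0,1)$ and $\ave>0$, we have $\rcoh(\eta,\ave)\le\log\bigl(1+\frac1{\etab\ave}\bigr)$.
\end{proposition}

\begin{proof}
Let $\Lambda$ perform heterodyne detection and, on outcome $z$, prepare $|\sqrt\kappa z\ket$, where $\kappa=\eta\ave/(1+\etab\ave)$. On $|\eps\ket$ the outcome $Z$ is $\eps$ plus a standard complex Gaussian vector. The operator Jensen inequality and \eqref{eq:polys} give
\[
 \bra\eps|\log\Lambda^*(M)|\eps\ket\ge\Ex\log\bra\sqrt\kappa Z|M|\sqrt\kappa Z\ket
 =k\log\kappa-\kappa\bigl(n+\|\eps\|^2\bigr)+\Ex\log\sum_i|f_i(Z)|^2 .
\]
The function $\log\sum_i|f_i|^2$ is subharmonic in each variable, so the last term is at least $\log\sum_i|f_i(\eps)|^2$. Hence \eqref{eq:sector} holds with $A_0=0$, $A=\kappa$, $B=\log\frac\eta{\kappa\etab}$, and $C=\frac{\kappa\etab}\eta-1$. Here $B\ge-C\ge0$ and $A+C\eta\ave=0$, so Lemma~\ref{lem:sector} gives $\rcoh\le B$.
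\end{proof}

\subsection{Fusing Several Photons}

In Scheme~\ref{sch:filter} one photon can reveal a key symbol to Eve. In the next scheme Bob merges $j$ photons into one register, whose amplitudes are polynomials of degree $j$ in Alice's amplitudes. Eve's information about each polynomial decays exponentially in $j$. Combining several signals to weaken an adversary is the idea of advantage distillation \cite{Maurer93}, and was applied to the phases of weak pulses in \cite{DKL12}. Nondestructive photon counting over many modes was used for entanglement distillation in \cite{Winnel22}.

A \emph{quantizer} is a map $Q:\mathbb C\to\{1,\dots,q\}$ whose cells have positive area and boundaries of zero area.

\begin{scheme}\label{sch:fusion}
Fix a quantizer $Q$ and integers $j\ge2$, $d\ge1$, $m\ge1$. A frame consists of $dm$ channel uses, labeled by $(u,w)\in\mathbb Z_d\times\mathbb Z_m$.
\begin{enumerate}
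\item Alice sends independent circular Gaussian amplitudes of variance $\ave$.
\item Bob performs the projective measurement $\{P_1,\mathbf 1-P_1\}$ on each frame. He keeps the frames that contain one photon and arranges them in groups of $j$. Each kept frame is a register with basis $|u,w\ket$.
\item In each group he measures, for $i=2,\dots,j$, the difference in $\mathbb Z_d\times\mathbb Z_m$ between the photon positions in frames $i$ and $1$. One register with basis $|u,w\ket$ remains. He measures its second part in the Fourier basis, obtaining $\hat w$, and retains the $d$-dimensional first part. He announces all outcomes of Steps 2) and 3).
\item Alice shifts the labels of frames $2,\dots,j$ so that the announced differences become zero, and multiplies the amplitude at $(u,w)$ in frame $1$ by $e^{-2\pi\mathrm iw\hat w/m}$. Call the results $\alpha_{i,u,w}$. She computes
\begin{equation}\label{eq:xi}
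 \zeta_{i,u,w}=\sqrt{\frac{1+\eta\ave}{\ave}}\;\alpha_{i,u,w},\qquad
 \xi_u=\frac1{\sqrt m}\sum_{w}\prod_{i=1}^j\zeta_{i,u,w},\qquad V=\bigl(Q(\xi_u)\bigr)_{u\in\mathbb Z_d}.
\end{equation}
\item Alice and Bob apply one-way distillation to the groups.
\end{enumerate}
\end{scheme}

\begin{proposition}\label{prp:fusion}
Let $\ave>0$ and $r<\log(1+\frac1\ave)$. There are $Q,j,d,m$ such that Scheme~\ref{sch:fusion} achieves photon efficiency at least $r$ for all sufficiently small $\eta$.
\end{proposition}

The proof is in Appendix~\ref{app:fusion}. Propositions~\ref{prp:het} and~\ref{prp:fusion} give \eqref{eq:mainloss}. Moreover, Proposition~\ref{prp:het} implies $\Rcoh\le\eta/\etab$, while $\ave\log(1+\frac1\ave)\to1$ as $\ave\to\infty$. Therefore
\[
 \lim_{\eta\downarrow0}\ \frac{\sup_{\ave}\Rcoh(\eta,\ave)}{-\log(1-\eta)}=1 .
\]
The factor one half of the standard protocols is thus not inherent to coherent states.

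\section{Discussion: Between the Two Limits}\label{sec:discussion}

By \eqref{eq:main} and \eqref{eq:rmax}, the cost of using laser light is
\[
 r_{\max}-\rcoh=\log\log\frac1\ave+1+\frac1\eta\log(1-\eta)+o(1)
\]
nats per photon as $\ave\downarrow0$ with $\eta$ fixed. By \eqref{eq:mainloss}, the same cost tends to zero as $\eta\downarrow0$ with $\ave$ fixed. In our converse this nonuniformity appears through the factor $\etab/\eta$ in the constant $C$. We have not determined the behavior when $\eta$ decreases like a power of $\ave$, nor the exact value of $\Rcoh$ at fixed $\eta$ and $\ave$. We have also made no attempt to optimize the error term in Proposition~\ref{prp:upper}, and the constant $\ell_0$ that our proof provides is very large.

Schemes~\ref{sch:filter} and~\ref{sch:fusion} need only a modulated laser at Alice, but they need quantum memory and collective measurements at Bob. Finally, the schemes are analyzed against a passive eavesdropper, as in \cite{KWW14}. The upper bounds remain valid against any adversary who can perform the beamsplitter attack, but we make no claim that the same rates are achievable against an active one.

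\appendices

\section{Proof of Lemma~\ref{lem:predict}}\label{app:predict}

The messages $F_j$ and Eve's state on $\mathbb E^{n_j}$ are determined by $(X,Y^{j-1})$, and $S_A$ is determined by $(X,Y^{J-1})$. By data processing,
\[
 H(Y_j|\mathbb E^{n_j},F_j)\ge H(Y_j|X,Y^{j-1}),\qquad H(S_B|S_A,\mathbb E^n,F_J)\ge H(Y_J|X,Y^{J-1}).
\]
Using the second inequality and then adding nonnegative terms for $j<J$, we obtain
\begin{align}
 I(S_A;S_B|\mathbb E^n,F_J)&\le\sum_{j=1}^J\Bigl\{H(Y_j|\mathbb E^{n_j},F_j)-H(Y_j|X,Y^{j-1})\Bigr\}\nonumber\\
 &=\sum_{j=1}^JH(Y_j|\mathbb E^{n_j},F_j)+\Ex\log\bra\beta|M_T|\beta\ket ,\label{eq:chain}
\end{align}
where the equality is the chain rule together with \eqref{eq:born}.

For a value $(f,y)$ of $(F_j,Y_j)$, let $M_{f,y}$ be the operator obtained by composing Bob's first $j$ instruments. It acts as the identity on the modes after $n_j$. The same is true of $\mathcal N(M_{f,y})$, because $M\mapsto\sum_kP_kMP_k$ is the average over a common phase rotation of all modes. Let $\mathcal Y_i$ be the alphabet of $Y_i$ and define
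\[
 N_{f,y}=\mathcal N(M_{f,y})+\frac{\mathbf 1}{|\mathcal Y_1|\cdots|\mathcal Y_j|},\qquad N_f=\sum_yN_{f,y}.
\]
These operators have bounded logarithms and commute with the photon number of the first $n_j$ modes. Since an instrument preserves the trace, $N_{F_j}=N_{F_{j-1},Y_{j-1}}$ for $j\ge2$, and $N_{F_1}=2\cdot\mathbf 1$.

Condition on a value $F_j=f$ of positive probability. Let $\rho_y$ be Eve's state on $\mathbb E^{n_j}$ given $Y_j=y$, multiplied by the conditional probability of $y$, and let $\rho=\sum_y\rho_y$. Monotonicity of relative entropy gives
\[
 \sum_y\tr\rho_y(\log\rho_y-\log N_{f,y})\ \ge\ \tr\rho\,(\log\rho-\log N_f).
\]
(Apply it first to the parts with at most $k$ photons, and let $k\to\infty$. The entropies converge because the states have finite energy.) Rearranging and averaging over $f$ yields
\[
 H(Y_j|\mathbb E^{n_j},F_j)\le a_{j-1}-a_j,\qquad a_j\triangleq\Ex\bra\eps|\log N_{F_j,Y_j}|\eps\ket,\quad a_0\triangleq\log2 .
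\]
The sum over $j$ telescopes, and $a_J\ge\Ex\bra\eps|\log\mathcal N(M_T)|\eps\ket$. Substitution in \eqref{eq:chain} proves the lemma.

\section{Proof of Lemma~\ref{lem:sector}}\label{app:sector}

Fix $\theta\in(0,\frac12)$ and put $c_\theta=(1-e^{-\theta^2})^2$. For each $(x,y)$ let $p=\bra\beta|M_t|\beta\ket$ and $p_k=\bra\beta|P_kM_tP_k|\beta\ket$. The triangle inequality gives $\sqrt p\le\sum_k\sqrt{p_k}$. As the numbers $\sqrt{c_\theta}\,e^{-\theta^2k}$ sum to one, there is a least $K=K(x,y)$ with
\begin{equation}\label{eq:K}
 p_K\ge c_\theta\,e^{-2\theta^2K}p .
\end{equation}
We have $\mathcal N(M_t)\ge\Lambda^*(P_KM_tP_K)$. Hence, by \eqref{eq:sector} and \eqref{eq:K}, the expectation in \eqref{eq:predict} is at most
\begin{equation}\label{eq:withK}
 A_0-\log c_\theta+An+(B+2\theta^2)\,\Ex K+C\,\Ex\|\beta\|^2 .
\end{equation}

To bound $\Ex K$, run the same protocol with all of Alice's amplitudes multiplied by a complex number $\omega$ with $|\omega|^2=e^\theta$. Its probabilities sum to one, so $\sum_y\bra\omega\beta|M_t|\omega\beta\ket=1$ for every $x$. Averaging over the phase of $\omega$ gives
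\[
 \sum_y\sum_kp_k\exp\bigl(\theta k-(e^\theta-1)\|\beta\|^2\bigr)=1 .
\]
Keep only the term $k=K$ and use \eqref{eq:K} to get $\Ex\exp\bigl((\theta-2\theta^2)K-(e^\theta-1)\|\beta\|^2\bigr)\le1/c_\theta$. By Jensen's inequality,
\[
 \Ex K\le\frac{(e^\theta-1)\,\Ex\|\beta\|^2-\log c_\theta}{\theta-2\theta^2}.
\]
Insert this in \eqref{eq:withK}. The resulting coefficient of $\Ex\|\beta\|^2$ is at least $B+C\ge0$, so by \eqref{eq:energy} we may replace $\Ex\|\beta\|^2$ with $n\eta\ave$. Divide by $n$, let $n\to\infty$, and then let $\theta\downarrow0$.

\section{Proof of Lemma~\ref{lem:poly}}\label{app:poly}

In this appendix $O(\cdot)$ refers to $\ell\to\infty$, with absolute constants. We express $f(\eps)$ through the value at the origin of an auxiliary polynomial $G$. We then bound $\log|G(0)|$ by an average over a suitable random point, a standard device of pluripotential theory (cf.\ \cite{Poletsky91}).

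\subsection{The Auxiliary Polynomial}

Let $W$ be the left-hand side of \eqref{eq:poly}. For an entire function $\phi$ define the bilinear pairing
\[
 [f,\phi]\triangleq\bigl(\phi(\partial)f\bigr)(0)=\sum_\gamma\gamma!\,f_\gamma\phi_\gamma .
\]
It satisfies $|[f,\phi]|\le\|f\|_F\|\phi\|_F$, $[f,\phi_1\phi_2]=[\phi_1(\partial)f,\phi_2]$, and $[f,e^{\eps\cdot z}]=f(\eps)$. Let $\Psi_r$ be the part of $\Psi$ of degree $r$. The polynomials $\Psi_r(\partial)f$ are homogeneous of different degrees, so $\|\Psi(t\partial)f\|_F^2=\sum_r|t|^{2r}\|\Psi_r(\partial)f\|_F^2$ is nondecreasing in $|t|$. Therefore
\begin{equation}\label{eq:B1}
 \bigl|[f,\Psi(tz)\phi(z)]\bigr|^2\le W\|\phi\|_F^2\qquad\text{if }|t|^2\le\lambda .
\end{equation}
We also need that, for complex numbers $s,t_1,t_2,\dots$ with $c=\sum_i|t_i|^2<1$,
\begin{equation}\label{eq:B2}
 \Bigl\|e^{s\eps\cdot z}\prod_ih(t_iz)\Bigr\|_F^2\le\exp\frac{|s|^2\|\eps\|^2}{1-c}.
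\end{equation}
Indeed, the right-hand side bounds the squared norm of $e^{s\eps\cdot z_0/\sqrt{1-c}}\prod_ih(z_i)$ as a function of separate vectors $z_0,z_1,\dots\in\mathbb C^n$. The function on the left is its composition with the isometry $z\mapsto(\sqrt{1-c}\,z,t_1z,t_2z,\dots)$. After a unitary change of variables this composition sets some variables to zero, which cannot increase the norm.

Let $N_1=\lfloor(1-3\delta)\ell^2\rfloor$, $N_2=\lfloor\delta\ell^2\rfloor$, and $N=N_1+N_2$, so that $N+1\le\ell^2$ for large $\ell$. Define the polynomial
\[
 G(t_0,\dots,t_N)\triangleq\Bigl[f,\ e^{\eps\cdot z}\prod_{i=0}^N\Psi(t_iz)\Bigr].
\]
Then $G(0)=h(0)^{N+1}f(\eps)$. We may assume $G(0)\ne0$, as otherwise the right-hand side of \eqref{eq:poly} vanishes.

\subsection{A Pointwise Bound}

Fix $t\in\mathbb C^{N+1}$, a set $\mathcal U\subset\{0,\dots,N\}$ of size $U\ge1$, and a number $t_*>0$ with $|t_i|\le t_*$ for $i\in\mathcal U$. Put
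\begin{equation}\label{eq:sigma}
 s=1+\sum_{i\notin\mathcal U}t_i,\qquad \tau^2=\sum_{i\notin\mathcal U}|t_i|^2,\qquad
 \sigma^2=\frac{\tau^2}{1-2\delta}+\frac{|s|^2}{\delta^2}+\frac{U^2t_*^2}{\delta^2}\,\lambda^{-1/U}.
\end{equation}
We claim that
\begin{equation}\label{eq:pointwise}
 |G(t)|^2\le W\,e^{4\delta\|\eps\|^2}\sigma^{2k}.
\end{equation}
Since $f$ is homogeneous, $G(t)=\sigma^k\,\Phi\bigl((t_i/\sigma)_{i\in\mathcal U}\bigr)$, where
\[
 \Phi(u)=\Bigl[f,\ e^{(s/\sigma)\eps\cdot z}\prod_{i\notin\mathcal U}h(t_iz/\sigma)\prod_{i\in\mathcal U}\Psi(u_iz)\Bigr].
\]
Suppose that one coordinate of $u$ has modulus at most $\sqrt\lambda$ and the others have modulus at most $\delta/U$. Apply \eqref{eq:B1} to the factor with that coordinate. The product of the other factors has the form in \eqref{eq:B2}. There the coefficient of $\eps\cdot z$ has modulus at most $2\delta$, and $c\le1-2\delta+\delta^2\le1-\delta$. Hence $|\Phi(u)|^2\le We^{4\delta\|\eps\|^2}$ on each of these $U$ polydiscs.

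By Hadamard's three-circles theorem in several variables, the logarithm of the maximum of $|\Phi|$ over a polydisc is convex in the logarithms of the radii. The same bound therefore holds on the polydisc all of whose radii equal the geometric mean
\[
 \lambda^{1/(2U)}(\delta/U)^{1-1/U}\ \ge\ \lambda^{1/(2U)}\,\delta/U\ \ge\ t_*/\sigma .
\]
This proves \eqref{eq:pointwise}.

\subsection{A Random Point}

Let $\varrho^2=e^{-1/\ell}$ and $R^2=\exp(\ell^{1/4})$. Let $w$ be distributed according to the harmonic measure of the annulus $\varrho<|w|<R$ at the point $1$. Thus $w$ lies on one of the two boundary circles, and $\Ex\,\phi(w)\ge\phi(1)$ whenever $\phi$ is subharmonic near the closed annulus, with equality for harmonic $\phi$ \cite[Ch.~4]{Ransford95}. Put $\xi=w-1$. For every polynomial $P$ in one variable,
\begin{equation}\label{eq:submean}
 \Ex\log|P(\xi)|\ge\log|P(0)| .
\end{equation}
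Call $\xi$ \emph{outer} if $|w|=R$. The harmonic function $\log|w|$, and the pair $w$ and $w/|w|^2$, give
\[
 q\triangleq\Pr[\text{outer}]=\frac1{1+\ell^{5/4}},\qquad
 b\triangleq\Ex\bigl[w\,1\{\text{outer}\}\bigr]=\frac{(1-\varrho^2)R^2}{R^2-\varrho^2}.
\]
Let $\xi'=0$ if $\xi$ is outer and $\xi'=\xi$ otherwise. Then
\[
 \mu\triangleq-\Ex\xi'=b-q,\qquad \Ex|\xi'|^2=(1+\varrho^2)(1-q)-2(1-b),
\]
and both quantities equal $\ell^{-1}\bigl(1+O(\ell^{-1/4})\bigr)$.

Take independent copies $\xi_1,\dots,\xi_N$ of $\xi$, and put $s_1=1+\frac1{N_1\mu}\sum_{i=1}^{N_1}\xi_i'$. Define
\[
 t_0=0,\qquad t_i=\frac{\xi_i}{N_1\mu}\quad(1\le i\le N_1),\qquad t_i=\frac{s_1\xi_i}{N_2\mu}\quad(N_1<i\le N).
\]
Let $\mathcal U$ consist of $0$ and of those $i$ for which $\xi_i$ is outer. The first $N_1$ coordinates cancel the term $1$ in $s$ on average, and the last $N_2$ cancel the remaining fluctuation. Applying \eqref{eq:submean} to $\xi_N,\xi_{N-1},\dots,\xi_1$, in this order, gives
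\begin{equation}\label{eq:jensenG}
 \log|G(0)|\le\Ex\log|G(t)| .
\end{equation}
(When we reach $\xi_{N_1}$, all coordinates that depend on $s_1$ have already been replaced by zero.)

We now estimate $\Ex\sigma^2$. For $r=1,2$ let $v_r=\Ex|\xi'|^2/(N_r\mu^2)$, so that
\[
 v_1=\frac{1+O(\ell^{-1/4})}{(1-3\delta)\ell},\qquad \frac{v_2}{\delta^2}=O\Bigl(\frac1{\delta^3\ell}\Bigr)=O(\ell^{-2/5}).
\]
We have $s=s_1\bigl(1+\frac1{N_2\mu}\sum_{i>N_1}\xi_i'\bigr)$. The two factors are independent, have mean zero, and have variances at most $v_1$ and $v_2$. Hence
\[
 \Ex|s|^2\le v_1v_2,\qquad \Ex\tau^2\le v_1+v_1v_2 .
\]
Since $|s_1|\le1+2/\mu$, we may take $t_*=\ell R$ for large $\ell$. The last term of $\sigma^2$ in \eqref{eq:sigma} is then at most $\ell^7R^2\lambda^{-1/U}$. If $U\le(1-\delta)\ell^{3/4}$, then
\[
 R^2\lambda^{-1/U}\le\exp(-\delta\ell^{1/4})=\exp(-\ell^{1/20}).
\]
The variable $U-1$ is binomial with mean $Nq\le(1-2\delta)\ell^{3/4}$. So the Chernoff bound gives, for large $\ell$,
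\[
 R^2\Pr\bigl[U>(1-\delta)\ell^{3/4}\bigr]\le R^2\exp\bigl(-\delta^2\ell^{3/4}/3\bigr)=\exp\bigl(\ell^{1/4}-\ell^{7/20}/3\bigr).
\]
The expectation of the last term of $\sigma^2$ thus decays faster than any power of $\ell$. Since $\ell^{-1/4}=o(\delta)$, we conclude that, for large $\ell$,
\[
 \Ex\sigma^2\le\frac{1+O(\ell^{-1/4})}{(1-2\delta)(1-3\delta)\ell}\le\frac1{(1-6\delta)\ell}.
\]
By \eqref{eq:jensenG}, \eqref{eq:pointwise}, and the concavity of the logarithm,
\[
 |h(0)|^{2(N+1)}|f(\eps)|^2\le We^{4\delta\|\eps\|^2}\bigl((1-6\delta)\ell\bigr)^{-k}.
\]
As $|h(0)|\le1$ and $N+1\le\ell^2$, this implies \eqref{eq:poly}.

\section{Proof of Proposition~\ref{prp:DDupper}}\label{app:DD}

Put $\nu=\eta\ave$ and $\theta=1/L$. Let $\Lambda$ count photons and, on finding $z$ of them, prepare the number state $|c\ket$ with probability
\[
 \Gamma(c|z)=\begin{cases}1-\nu,&z=0,\ c=0,\\ \nu(1-\theta)\theta^{c-1},&z=0,\ c\ge1,\\ (1-\theta)\theta^c,&z\ge1.\end{cases}
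\]
Write $\Pi_x$ for the Poisson law of mean $x$. Under direct detection $M_t=\sum_{\mathbf c}m_t(\mathbf c)|\mathbf c\ket\bra\mathbf c|$ is diagonal in the number basis. Given $X=x$, the probability of the outcomes $y$ together with Bob's counts $\mathbf c$ is $m_t(\mathbf c)\prod_i\Pi_{|\beta_i|^2}(c_i)$. The operator $\mathcal N(M_t)$ is also diagonal, with entry $\sum_{\mathbf c}m_t(\mathbf c)\prod_i\Gamma(c_i|z_i)$ at $\mathbf z$. Apply the log-sum inequality to the sum over $\mathbf c$, for each $(x,y,\mathbf z)$. It bounds the expectation in \eqref{eq:predict} by
\begin{equation}\label{eq:single}
 \sum_{i=1}^n\Ex\,\psi\bigl(|\alpha_i|^2\bigr),\qquad \psi(\mu)\triangleq\Ex\log\frac{\Pi_{\eta\mu}(C)}{\Gamma(C|Z)},
\end{equation}
where $C$ and $Z$ are independent with laws $\Pi_{\eta\mu}$ and $\Pi_{\etab\mu}$. Here we used that $\alpha_i$ is fixed before the $i$th counts are generated.

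We have $\Ex\log\Pi_{\eta\mu}(C)\le\eta\mu\min\{\log(\eta\mu)-1,\,0\}$. With $L'=\log(\theta/\nu)=L-O(\log L)$, we also have
\[
 -\log\Gamma(c|z)\le-\log(1-\nu)-(c+z)\log(1-\theta)+c\log L+L'\cdot1\{z=0,\ c\ge1\}.
\]
Furthermore $\Pr[Z=0,\,C\ge1]=e^{-\etab\mu}-e^{-\mu}=\eta\mu\,(1-\varphi(\mu))$, where
\[
 \varphi(\mu)\triangleq\frac1\eta\int_{\etab}^1(1-e^{-s\mu})\,\mathrm ds\ \ge\ \Bigl(1-\frac\eta2\Bigr)\mu(1-\mu).
\]
Combining these facts gives
\[
 \psi(\mu)\le-\log(1-\nu)-\mu\log(1-\theta)+\eta\mu\Bigl(\log\frac1\nu+\chi(\mu)\Bigr),\qquad
 \chi(\mu)\triangleq\min\{\log(\eta\mu)-1,\,0\}-L'\varphi(\mu).
\]
Let $a'=(1-\eta/2)(1-L^{-1/2})$. For $\mu\le L^{-1/2}$,
\[
 \chi(\mu)\le\log(\eta\mu)-1-a'L'\mu\le\log\frac\eta{a'L'}-2 .
\]
For $\mu>L^{-1/2}$, monotonicity of $\varphi$ gives $\chi(\mu)\le-a'L'/\sqrt L$, which is smaller still when $\ave$ is small. Thus, uniformly in $\mu$,
\[
 \psi(\mu)\le\eta\ave\,(1+o(1))+\eta\mu\Bigl(L-\log L+\log\frac2{2-\eta}-2+o(1)\Bigr).
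\]
The coefficient of $\mu$ is positive for small $\ave$. Inserting this bound in \eqref{eq:single} and using \eqref{eq:energy} proves \eqref{eq:DDupper}.

\section{Proof of Proposition~\ref{prp:fusion}}\label{app:fusion}

Put $c=\log(1+\frac1\ave)$. In this appendix, expectations and probabilities refer to independent standard complex Gaussian variables $\zeta_{i,u,w}$. The variables $\xi_u$ in \eqref{eq:xi} are then independent and identically distributed, with mean zero and $\Ex|\xi_u|^2=1$. Let $P_m$ be the law of $V_u=Q(\xi_u)$, and let $\Delta_m=\Ex\bigl|\xi_u-\Ex[\xi_u|V_u]\bigr|^2$. Let $P_\infty$ and $\Delta$ be the same quantities for a standard complex Gaussian variable.

Fix $u$ and condition on all moduli $|\zeta_{i,u,w}|$. Then $\xi_u=m^{-1/2}\sum_wR_we^{\mathrm i\vartheta_w}$, with independent uniform phases $\vartheta_w$ and $R_w=\prod_i|\zeta_{i,u,w}|$. By the strong law of large numbers, $m^{-1}\sum_wR_w^2\to1$ and $m^{-2}\sum_wR_w^4\to0$. Lyapunov's central limit theorem therefore gives, as $m\to\infty$,
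\begin{equation}\label{eq:CLT}
 \Pr[V_u=v\,|\,\text{moduli}]\to P_\infty(v)>0\qquad\text{almost surely}.
\end{equation}
In particular $P_m\to P_\infty$. Also $\Delta_m=1-\sum_v\bigl|\Ex[\xi_u1\{V_u=v\}]\bigr|^2/P_m(v)$ tends to $\Delta$, because $\xi_u$ converges in law and has a bounded second moment.

\subsection{Eve's Information About One Symbol}

\begin{lemma}\label{lem:symbol}
Let $I_m$ be the mutual information between $V_u$ and the $jM$-mode coherent state with amplitudes $\sqrt\ave\,\zeta_{i,u,w}$, where $u$ is fixed and $M=m$. Then $\limsup_{m\to\infty}I_m\le q\,(1+jc)\,e^{-jc}$.
\end{lemma}

\begin{proof}
We drop the index $u$. For a bounded function $\phi$ let $\Omega(\phi)=\Ex\bigl[\phi(\zeta)\,|\sqrt\ave\zeta\ket\bra\sqrt\ave\zeta|\bigr]$. The average state $\tau=\Omega(1)$ is thermal, with eigenvalues $\tau_\gamma=(1-e^{-c})^{jm}e^{-c|\gamma|}$ in the number basis. The state given $V=v$ is $\rho_v=\tau+\Omega(\phi_v)$, where $\phi_v=1\{V=v\}/P_m(v)-1$. We have $I_m=\sum_vP_m(v)D(\rho_v\|\tau)$.

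We use the known bound (see, e.g., \cite{GR22})
\begin{equation}\label{eq:chi2}
 D(\rho_v\|\tau)\le\sum_{\gamma,\gamma'}\bigl|\Omega(\phi_v)_{\gamma\gamma'}\bigr|^2\,\frac{\log\tau_\gamma-\log\tau_{\gamma'}}{\tau_\gamma-\tau_{\gamma'}},
\end{equation}
where the fraction is $1/\tau_\gamma$ if $\tau_\gamma=\tau_{\gamma'}$. In finite dimensions it follows by bounding $\log\rho_v$ by the tangent of the operator-concave logarithm at $\tau$ and taking the trace against $\rho_v$. Truncation in photon number and lower semicontinuity of $D$ give the general case. The fraction in \eqref{eq:chi2} equals $S(|\gamma|-|\gamma'|)/\sqrt{\tau_\gamma\tau_{\gamma'}}$, where
\[
 S(r)\triangleq\frac{cr/2}{\sinh(cr/2)}\le(1+c|r|)\,e^{-c|r|/2}.
\]

Expand $\phi$ in products of complex Hermite polynomials. Let $\phi^{(a,b)}$ be the part of total degree $a$ in $\zeta$ and $b$ in $\bar\zeta$. With $x=e^{-c}$ and $\zeta'$ an independent copy of $\zeta$, summing the exponential series gives
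\begin{align*}
 \sum_{\gamma,\gamma'}\frac{|\Omega(\phi)_{\gamma\gamma'}|^2}{\sqrt{\tau_\gamma\tau_{\gamma'}}}
 &=\Ex\Bigl[\frac{\phi(\zeta)\overline{\phi(\zeta')}}{(1-x)^{jm}}\exp\frac{2\sqrt x\,\mathrm{Re}(\zeta\cdot\bar\zeta')-x\|\zeta\|^2-x\|\zeta'\|^2}{1-x}\Bigr]\\
 &=\sum_{a,b}e^{-c(a+b)/2}\,\Ex|\phi^{(a,b)}|^2 .
\end{align*}
The interchange of sum and expectation is justified by absolute convergence, as $\phi$ is bounded and $x<1$. The second equality is Mehler's formula \cite[Ch.~4]{Janson97}. The entries of $\Omega(\phi)$ with $|\gamma|-|\gamma'|=r$ come exactly from $\sum_{b-a=r}\phi^{(a,b)}$. This sum is a Fourier component of $\phi$ under a common phase rotation, so it is bounded. Applying the last identity to each such component, we obtain from \eqref{eq:chi2}
\begin{equation}\label{eq:weights}
 D(\rho_v\|\tau)\le\sum_{a,b}\bigl(1+c\max\{a,b\}\bigr)\,e^{-c\max\{a,b\}}\,\Ex\bigl|\phi_v^{(a,b)}\bigr|^2 .
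\end{equation}

The function $(1+y)e^{-y}$ decreases from $1$ on $y\ge0$. So the terms with $\max\{a,b\}\ge j$ contribute at most $(1+jc)e^{-jc}\,\Ex\phi_v^2$. Note that $\sum_vP_m(v)\,\Ex\phi_v^2=q-1$.

It remains to treat $\max\{a,b\}<j$. The variable $\xi$ does not change when $\zeta_{i,w}$ and $\zeta_{i',w}$ are rotated by opposite phases. Hence a Hermite product with degrees $(a_{i,w},b_{i,w})$ can occur in $\phi_v$ only if, for each $w$, the difference $a_{i,w}-b_{i,w}$ is the same for all $j$ values of $i$. If one such difference is nonzero, then $a\ge j$ or $b\ge j$. If all are zero, the product depends only on the moduli. The remaining terms of \eqref{eq:weights} thus contribute at most $\Ex\bigl|\Ex[\phi_v|\text{moduli}]\bigr|^2$, which tends to zero by \eqref{eq:CLT} and bounded convergence.
\end{proof}

\subsection{The Key Rate}

Consider one group and condition on Bob's announcements. Eve can perform Alice's relabeling and phase rotation by a unitary, and these operations preserve the law of the amplitudes. Given the amplitudes, Bob's unnormalized final state is a constant times $e^{-\eta\|\alpha\|^2/2}\sum_u\xi_u|u\ket$. The squared exponential factor turns the Gaussian weight of variance $\ave$ into one of variance $\ave/(1+\eta\ave)$, under which $\zeta$ is standard. So the groups are conditionally independent, and each is in the state
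\begin{equation}\label{eq:group}
 \frac1d\,\Ex\Bigl[\,|V\ket\bra V|\otimes\sum_{u,u'}\xi_u\bar\xi_{u'}|u\ket\bra u'|\otimes|\sqrt{\ave'}\zeta\ket\bra\sqrt{\ave'}\zeta|\,\Bigr],\qquad \ave'=\frac{\etab\ave}{1+\eta\ave}\le\ave .
\end{equation}
Replacing $\ave'$ by $\ave$ can only help Eve, since she can attenuate her light. After this replacement the state does not depend on $\eta$.

Bob's average state is maximally mixed. The $\xi_u$ are independent given $V$, so the matrix $\Ex[\xi_u\bar\xi_{u'}|V]$ is a rank-one matrix plus the diagonal matrix of conditional variances. Bob's state given $V$ is thus a mixture of a pure state and a second state, and the second has overall probability $\Delta_m$ in \eqref{eq:group}. Therefore $H(\mathbb B|V)\le\log2+\Delta_m\log d$, and
\begin{equation}\label{eq:bob}
 I(V;\mathbb B)\ge(1-\Delta_m)\log d-\log2 .
\end{equation}

Tracing out Bob leaves the weight $\frac1d\sum_u|\xi_u|^2$. The state of $(V,\mathbb E)$ can therefore be generated as follows. Choose $U$ uniformly in $\mathbb Z_d$. Then draw the $d$ blocks $(\zeta_{i,u,w})_{i,w}$ independently, block $U$ from the Gaussian law weighted by $|\xi_U|^2$ and the others from the Gaussian law. Let $P_m'$ be the law of the symbol in block $U$. Comparison with the product law $P_m^{\otimes d}$ gives $I(V;U)\le D(P_m'\|P_m)\le-\log\min_vP_m(v)$. Hence
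\begin{equation}\label{eq:eve}
 I(V;\mathbb E)\le I(V;U)+I(V;\mathbb E|U)\le-\log\min_vP_m(v)+\log q+(d-1)I_m .
\end{equation}

Choose $d=\lceil e^{jc}/(1+jc)\rceil$. By \eqref{eq:bob}, \eqref{eq:eve}, and Lemma~\ref{lem:symbol},
\[
 \liminf_{m\to\infty}\ \bigl\{I(V;\mathbb B)-I(V;\mathbb E)\bigr\}\ge(1-\Delta)\bigl(jc-\log(1+jc)\bigr)-C_Q ,
\]
where $C_Q=q+\log\bigl(2q/\min_vP_\infty(v)\bigr)$ depends only on $Q$. Choose $Q$ so fine that $(1-\Delta)c>r$. Then choose $j$, and after it $m$, so large that $I(V;\mathbb B)-I(V;\mathbb E)>jr$.

Before Step 2), Bob's modes are independent thermal states of mean $\eta\ave$. A frame is thus kept with probability $dm\,\eta\ave\,(1+\eta\ave)^{-dm-1}$. By \eqref{eq:DW} and the law of large numbers, the photon efficiency is at least
\[
 (1+\eta\ave)^{-dm-1}\,\frac{I(V;\mathbb B)-I(V;\mathbb E)}j ,
\]
which exceeds $r$ for all sufficiently small $\eta$.

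\end{document}
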